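\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\kn}{K_{n,n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\renewcommand{\subset}{\subseteq}

\title{Partitioning a 3-edge-coloured $K_{n,n}$ into 6 monochromatic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that for large $n$, the vertices of every 3-edge-coloured $\kn$ can be partitioned into 6 monochromatic cycles, and that this number is optimal. The previous best upper bound was 18, due to Lang, Schaudt and Stein, who suggested that 5 cycles might be enough.
\end{abstract}

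\section{Introduction}

How many vertex-disjoint monochromatic cycles are needed to cover the vertices of an $r$-edge-coloured graph? (As is customary, the empty set, a vertex and an edge are regarded as cycles.) Questions of this kind go back to Gerencs\'er and Gy\'arf\'as~\cite{GG}. For complete graphs, Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP} gave a bound depending only on $r$ and conjectured that $r$ cycles suffice. This holds for $r=2$ by a theorem of Bessy and Thomass\'e~\cite{BT}. For $r=3$, three cycles cover all but $o(n)$ vertices of $K_n$~\cite{GRSS11}, and even all but a bounded number~\cite{Pok23}, but Pokrovskiy~\cite{Pok14} showed that they need not cover all of them.

For the balanced complete bipartite graph $\kn$, bounds independent of $n$ were found by Haxell~\cite{Hax} and by Peng, R\"odl and Ruci\'nski~\cite{PRR}. Lang and Stein~\cite{LS} proved that $4r^2$ cycles suffice for large $n$. Some colourings require $2r-1$ cycles, and Lang, Schaudt and Stein~\cite{LSS} proposed that this is the correct number; Pokrovskiy~\cite{Pok14} had conjectured the same for paths. For $r=2$, a confirmation by Letzter is reported in~\cite{LSS}, and Benevides, Quintino and Talon~\cite{BQT} showed that four cycles suffice for every $n$. The bound $2r-1$ was recently refuted, even for paths, by Li and Wang~\cite{LiWang} for large $r$ and by Liu and Wu~\cite{LiuWu} for $r=4$.

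For $r=3$, the main theorem of~\cite{LSS} says that five disjoint monochromatic cycles cover all but $o(n)$ vertices of $\kn$, and that 18 cover all vertices when $n$ is large. This left the partition number between 5 and 18. We determine it.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[\rm (a)]
\item There is an $n_0$ such that for $n\ge n_0$, the vertex set of every 3-edge-coloured $\kn$ can be partitioned into at most six monochromatic cycles.
\item For every $n\ge 47$, there is a 3-edge-colouring of $\kn$ that has no partition into five or fewer monochromatic cycles.
\end{enumerate}
\end{theorem}

Let us outline the proof of part (a). Following~\cite{EGP,Hax}, the argument in~\cite{LSS} reserves a robustly Hamiltonian subgraph, covers most of the other vertices, and then absorbs the rest. These steps cost $1$, $5$ and $12$ cycles. We keep this scheme, but make all three steps use the same six monochromatic components, so that their cycles can be merged. As in the connected matching method of \L uczak~\cite{Luc}, the components are chosen in a reduced object.

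A \emph{pattern} consists of two disjoint, finite or countable sets $\cA$ and $\cB$ of \emph{points}, called its \emph{sides}, of positive weights $w$ on the points with $w(\cA)=w(\cB)=1$, and, for each of the three colours, of a partition of $\cA\cup\cB$ into \emph{components}. Components of different colours are considered distinct. We require that any two points on opposite sides share a component, and that no two points on the same side share all three. Points sharing no component are \emph{disjoint}. A set of points is \emph{non-trivial} if it meets both sides, and \emph{heavy} if it is non-trivial and has weight at least $1$.

A set $S$ of components \emph{saturates} a point if it contains all three components of that point. A \emph{hole} of $S$ is a heavy set in which any two points on opposite sides share a component outside $S$. We call $S$ \emph{good} if $|S|\le 6$, it saturates a point on each side, and it has no hole. Finally, a pattern is \emph{extremal} if one side consists of three pairwise disjoint points of weight $1/3$, and each of their nine components has weight $2/3$. The heart of the proof is the following lemma, proved in Section~\ref{sec:components}.

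\begin{lemma}\label{lem:key}
Every pattern that is not extremal has a good set.
\end{lemma}

In Section~\ref{sec:limit} we use the Regularity Lemma to obtain a pattern from any sequence of colourings. In Section~\ref{sec:all} we turn a good set into six cycles. The absence of holes is a strict form of Hall's condition and lets us cover almost all vertices, while the two saturated points absorb the remainder. Extremal patterns are treated directly in Section~\ref{sec:extremal}. The construction for Theorem~\ref{thm:main}(b) is in Section~\ref{sec:lower} and can be read independently.

\section{Covering with six components}\label{sec:components}

\subsection{Preliminaries}

Fix a pattern with colours red, green and blue. For a set $H$ of points, put $\mu(H)=w(H\cap\cA)$ and $\nu(H)=w(H\cap\cB)$. In this subsection we ignore red. We call green components \emph{rows}, blue components \emph{columns}, and both of them \emph{lines}. A \emph{rectangle} is the intersection of a union of at most two rows with a union of at most two columns.

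The first lemma is a variant of the description of 2-coloured complete bipartite graphs in~\cite[Section~2.1]{LSS}.

\begin{lemma}\label{lem:two}
Let $L$ be a set of lines, and let $H$ be a non-trivial set in which any two points on opposite sides share a line outside $L$. Then one of the following holds, where all lines mentioned are outside $L$.
\begin{enumerate}[\rm (a)]
\item $H$ lies in a line.
\item There are a row and a column such that one side of $H$ lies in their intersection and the other side lies in their union.
\item $H$ is covered by two rows, and also by two columns.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x,x'\in H$ are on the same side and share no line outside $L$. Then every point of $H$ on the other side lies in the row of $x$ and the column of $x'$, or in the row of $x'$ and the column of $x$, and both of its lines are outside $L$. If only one of these possibilities occurs, we have (b). If both occur, we obtain two points on the other side that share no line. Applying the same argument to them gives (c).

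So assume that any two points of $H$ share a line outside $L$. Say the row $\rho\notin L$ meets $H$. If $H\not\subset\rho$, then each point of $H\sm\rho$ shares a column outside $L$ with each point of $H\cap\rho$, and so $H$ lies in one such column.
\end{proof}

An \emph{obstacle} for a set $L$ of lines is a heavy set in which any two points on opposite sides share a line outside $L$.

\begin{lemma}\label{lem:lines}
There is a set $L$ of at most four lines that has no obstacle and contains both lines of some $a\in\cA$ and both lines of some $b\in\cB$.
\end{lemma}

\begin{proof}
If two rows are heavy, then there are no other rows. Take these two and all heavy columns, of which there are at most two. If there is no heavy column, add instead the columns of one point from each side. The resulting set is as required. By symmetry, we may therefore assume that at most one row and at most one column are heavy.

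\medskip\noindent\emph{Case 1: There is a heavy rectangle $P$.}
Let $L_0$ be the set of lines meeting $P$. Every obstacle for $L_0$ avoids $P$. So $L_0$ is as required, unless the complement $P'$ of $P$ is an obstacle for $L_0$ and $w(P)=w(P')=1$. Assume the latter.

If no line meets both $P$ and $P'$, take the lines of some $a\in P\cap\cA$ and $b\in P'\cap\cB$. An obstacle would lie in $P\sm\{a\}$ or in $P'\sm\{b\}$, and these sets have weight less than $1$.

So we may assume that some $z\in P'$ lies in a column from $L_0$. Let $\rho$ be the row of $z$. Apply Lemma~\ref{lem:two} to $P'$ and $L_0$. Outcome (c) is excluded by $z$.

If (a) holds, then $P'=\rho$. Pick $z'\in P$ on the side opposite to $z$, and take $\rho$, the row of $z'$ and the columns in $L_0$. Every other line lies in $P\sm\{z'\}$ or in $P'\sm\{z\}$, so there is no obstacle.

If (b) holds but (a) does not, then $\rho\subsetneq P'$, and there is a column $\kappa$ such that $P'\subset\rho\cup\kappa$ and the side of $P'$ opposite to $z$ lies in $\rho\cap\kappa$. Take $\kappa$ and the columns in $L_0$. All other columns are trivial, so any obstacle lies in a heavy row. If there is a heavy row, we add it. It differs from $\rho$ and is thus covered by the chosen columns, so it contains suitable points $a,b$. If there is none, we add $\rho$, and $z$ and an opposite point of $\rho\cap\kappa$ are suitable.

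\medskip\noindent\emph{Case 2: There is no heavy rectangle.}
For a point $x$, let $x^\cap$ and $x^\cup$ be the intersection and the union of its two lines. Call $a\in\cA$ an \emph{apex} if $\mu(a^\cap)+\nu(a^\cup)\ge1$, and call $b\in\cB$ an apex if $\nu(b^\cap)+\mu(b^\cup)\ge1$. By Lemma~\ref{lem:two}, a set of lines has no obstacle if it contains every heavy line and a line through every apex.

Suppose that two apexes $a_1,a_2\in\cA$ share no line. The rectangle $P$ given by their lines satisfies
\[
w(P)\ge\mu(a_1^\cap)+\mu(a_2^\cap)+\nu(a_1^\cup)+\nu(a_2^\cup)-1\ge1 .
\]
As $P$ is not heavy, $P=\cA$. Say the row of $a_2$ is not heavy. Since $\mu(a_1^\cap)<1$, there is a point $b\in\cB\cap a_1^\cup$. Take the lines of $a_1$ and $b$ and the column of $a_2$. The only other line that can be non-trivial is the row of $a_2$, so we are done. Hence we may assume that any two apexes on the same side share a line.

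Next, if there are a heavy row $\rho$ and a heavy column $\kappa$, then every apex lies in $\rho\cup\kappa$. Indeed, suppose that the apex $a\in\cA$ does not, and let $P$ be the rectangle given by $\rho$, $\kappa$ and the lines of $a$. The sum
\[
w(\rho)+w(\kappa)+\mu(a^\cap)+\nu(a^\cup)\ge3
\]
counts each point of $P\sm\{a\}$ at most twice and every other point at most once. Thus $w(P)>1$, and $P$ is heavy, a contradiction.

If there is no apex, take the lines of points $a\in\cA$ and $b\in\cB$, chosen in the heavy row and in the heavy column, respectively, as far as these exist. So let $a\in\cA$, say, be an apex. Its lines cover all apexes in $\cA$, and they include all heavy lines with at most one exception $\ell$. If $\cB$ has no apex, add the lines of a point $b\in\cB$, chosen in $\ell$ if $\ell$ exists. If $\cB$ has an apex $b$, add the lines of $b$, and also $\ell$ if it exists. We are done unless these are five distinct lines. In that case $a$ and $b$ share no line, so
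\[
\nu(b^\cap)\le1-\nu(a^\cup)\le\mu(a^\cap)\le1-\mu(b^\cup)\le\nu(b^\cap).
\]
Equality holds throughout, and hence every point lies in $a^\cup\cup b^\cup$. If $\ell$ is a row, say, then it is covered by the columns of $a$ and $b$. So $\ell$ is a heavy rectangle, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Suppose that a pattern is not extremal and has no good set. We narrow down its structure in four claims.

\begin{claim}\label{cla:three}
No component contains a side, and each colour has at least three components. In particular, each colour has at most one heavy component.
\end{claim}

\begin{proof}
By symmetry we consider red. Take $L$, $a$, $b$ from Lemma~\ref{lem:lines}. If a red component contains $\cA$, say, add it and the red component of $b$ to $L$. If there are at most two red components, add them to $L$. In both cases the new set saturates $a$ and $b$ and contains all non-trivial red components. So it is good.
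\end{proof}

\begin{claim}\label{cla:rectangle}
For each side, there are two colours in each of which this side meets at least three components.
\end{claim}

\begin{proof}
Otherwise we may assume that the set $T$ of lines meeting $\cB$ has size at most four. There is a non-trivial red component, as otherwise Lemma~\ref{lem:two}, with $H=\cA\cup\cB$ and $L=\emptyset$, contradicts Claim~\ref{cla:three}. Choose such a component $R$, heavy if possible, and points $a\in R\cap\cA$ and $b\in R\cap\cB$. As $\cB\not\subset R$, one line of $a$ belongs to $T$. Adding $R$ and the other line of $a$ to $T$ gives at most six components, which saturate $a$ and $b$. A hole would lie in a heavy red component other than $R$, and there is none.
\end{proof}

\begin{claim}\label{cla:double}
There is no set $T$ of at most four components such that every point lies in at least two members of $T$.
\end{claim}

\begin{proof}
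The components outside such a set $T$ are pairwise disjoint. So every hole of $T$ lies in one of them, and at most two of them are heavy. Add the heavy ones to $T$. If there are none, add the missing components of one point from each side. The result is good.
\end{proof}

We number the components of each colour as $R_i$, $G_j$ and $B_k$, and write $ijk$ for a point in $R_i\cap G_j\cap B_k$. A star stands for an arbitrary index.

\begin{claim}\label{cla:disjoint}
One side contains three pairwise disjoint points.
\end{claim}

\begin{proof}
Call three points on the same side a \emph{spread triple} if, in each of two colours, they lie in three different components.

We first show that a spread triple exists. Suppose not. By Claim~\ref{cla:rectangle} we may assume that $\cA$ meets at least three red and at least three green components. View each point of $\cA$ as an edge between its red and its green component. This bipartite graph has no matching of size three, so by K\H onig's theorem we may assume that $\cA\subset R_1\cup G_1$. The set $U=\cA\sm G_1\subset R_1$ meets at least two green components. Hence one of the following holds.
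\begin{enumerate}[(i)]
\item $U$ lies in one blue component. Then so does $\cB\sm R_1$, in the same one.
\item $U$ contains points $1jk$ and $1j'k'$ with $j\ne j'$ and $k\ne k'$. Then every point of $\cB\sm R_1$ has the form ${*}jk'$ or ${*}j'k$, and in particular lies outside $G_1$.
\end{enumerate}
The same alternatives apply to $W=\cA\sm R_1$, with red and green exchanged.

Suppose that (i) holds for both sets, with $U\subset B_p$ and $W\subset B_q$. A point of $\cB\sm(R_1\cup G_1)$ would force $p=q$ and $\cA\cap R_1\cap G_1\subset B_p$. Then $\cA\subset B_p$, contrary to Claim~\ref{cla:three}. So there is no such point, and $\{R_1,G_1,B_p,B_q\}$ contradicts Claim~\ref{cla:double}.

Suppose that (ii) holds for $U$ while $W\subset B_q$; the reverse case is symmetric. Then $\cB\sm R_1\subset\cB\sm G_1\subset B_q$. By (ii), the non-empty set $\cB\sm R_1$ lies in $G_g\cap B_q$ for some $g$. Hence $\cA\cap R_1\subset G_g\cup B_q$, and $\{R_1,G_1,G_g,B_q\}$ contradicts Claim~\ref{cla:double}.

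So (ii) holds for both sets. Then $\cB\sm R_1=\cB\sm G_1$, and this set has at most two points, which are disjoint. By Claim~\ref{cla:rectangle} it has exactly two, and $\cB$ also meets $R_1\cap G_1$. This gives a spread triple after all.

Now take a spread triple, say in $\cA$ and for red and green. If its points lie in three blue components, we are done. If they lie in one, then this component contains $\cB$, which is impossible. So we may assume that they are $111$, $221$ and $332$. Then each point of $\cB$ has one of the forms
\[
3{*}1,\qquad {*}31,\qquad 122,\qquad 212 .
\]
As $\cB\not\subset B_1$, we may assume that $122\in\cB$. By Claim~\ref{cla:three} there is a point $x\notin B_1\cup B_2$, necessarily in $\cA$. It shares a component with $122$, so $x\in R_1\cup G_2$. Exchanging red with green, and the indices $1$ and $2$ in both of these colours, we may assume that $x\in R_1$. Say $x=1g3$.

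The points of $\cB\cap R_1$ are among $131$ and $122$, and all other points of $\cB$ lie in $G_g$. By Claim~\ref{cla:rectangle}, $\cB$ meets three green and three red components. The former gives $g\notin\{2,3\}$. The latter then forces $212\in\cB$, so $g=1$. Thus $113$, $221$ and $332$ are pairwise disjoint points of $\cA$.
\end{proof}

We first treat the case that one side consists of exactly three pairwise disjoint points, say $\cB=\{y_1,y_2,y_3\}$, with weights $\beta_1\ge\beta_2\ge\beta_3$. For each $i$, the three components of $y_i$ partition $\cA$. We may assume that $y_3$ has a component $C$ with $\mu(C)>\beta_3$. Indeed, this follows by averaging if $\beta_3<1/3$, and otherwise it holds after renumbering, since the pattern is not extremal.

Pick $a\in C\cap\cA$, and let $D_1,D_2$ be the components of $y_2$ that do not contain $a$. Let $S_i$ consist of $C$, the three components of $y_1$, and the two components of $y_2$ other than $D_i$. This set saturates $a$ and $y_1$, so it has a hole $H_i$. We cannot have $H_i\cap\cB=\{y_3\}$, since $1-\mu(C)+\beta_3<1$. According to whether $H_i\cap\cB$ is $\{y_2\}$ or $\{y_2,y_3\}$, we get
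\[
\mu(D_i)\ge1-\beta_2\qquad\text{or}\qquad\mu(D_i\sm C)\ge\beta_1 .
\]
In either case $\mu(D_i)\ge\beta_2$. As $\mu(D_1)+\mu(D_2)<1$, the second alternative holds for both $i$. Hence $1\ge\mu(C)+2\beta_1>\beta_3+\beta_2+\beta_1=1$, a contradiction.

\medskip

In general, Claim~\ref{cla:disjoint} lets us assume that $\cB$ contains $y_1=111$, $y_2=222$ and $y_3=333$. Every point of $\cA$ is then a permutation of $123$. Distinct permutations of equal parity are disjoint, while permutations of different parity agree in exactly one position.

Suppose that $\cA$ contains all three permutations $x_1,x_2,x_3$ of one parity. Then any further point, on either side, is a permutation of the other parity. By the case just treated, both sides have a further point. As points on opposite sides are not disjoint, we get $\cA=\{x_1,x_2,x_3,d\}$ and $\cB=\{y_1,y_2,y_3,d'\}$, where $d$ and $d'$ have the same components. Let $C_{ij}$ be the component shared by $x_i$ and $y_j$. Renumber the points so that the components of $d$ are $C_{11},C_{22},C_{33}$, and so that $\delta_i=w(x_i)-w(y_i)$ is non-decreasing in $i$. The set $\{C_{ij}:i\ge j\}$ saturates $d$ and $d'$. Each of its holes lies in $\{x_1,y_2,y_3\}$ or in $\{x_1,x_2,y_3\}$, and these sets have weights $1-w(d')+\delta_1$ and $1-w(d)-\delta_3$. Both are less than $1$, because
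\[
\delta_1\le\tfrac13\bigl(w(d')-w(d)\bigr)\le\delta_3 .
\]
So we have found a good set, a contradiction.

Hence $\cA$ misses a permutation of each parity. By symmetry these are $312$ and $321$, and Claim~\ref{cla:rectangle} gives $\cA=\{123,132,213,231\}$. Every point of $\cB$ other than $111$ and $222$ then has the form ${*}33$. The sets
\[
G_1\cup B_1=\{213,231,111\}\quad\text{and}\quad G_2\cup B_2=\{123,132,222\}
\]
are disjoint and miss $333$. So one of them, say the second, has weight less than~$1$. The set $\{R_1,R_2,G_1,G_3,B_1,B_3\}$ saturates $213$ and $111$, and the only non-trivial components outside it are $G_2$ and $B_2$. It is therefore good. This contradiction proves Lemma~\ref{lem:key}.

\section{From colourings to patterns}\label{sec:limit}

We denote the vertex classes of $\kn$ by $A$ and $B$, and write $[X,Y]$ for the complete bipartite graph between $X$ and $Y$. A bipartite graph with classes $X,Y$ is \emph{$\eps$-regular} if its density differs by at most $\eps$ from the density between any $X'\subset X$ and $Y'\subset Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. We use the following standard form of Szemer\'edi's Regularity Lemma (see~\cite{KS}).

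\begin{lemma}\label{lem:reg}
For every $\eps>0$ there is an $M$ such that the following holds for every 3-edge-coloured $\kn$ with $n$ large. Each of $A$ and $B$ contains $k\le M$ disjoint \emph{clusters}, all $2k$ of the same size, that cover all but at most $\eps n$ of its vertices. All but at most $\eps k^2$ pairs of opposite clusters are $\eps$-regular in each colour.
\end{lemma}

From now on we work with sequences of colourings in which $n\to\infty$. Asymptotic notation refers to this limit, and $n$ is tacitly assumed to be large. The set $Q$ below is a reservoir for connections, in the sense of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\begin{lemma}\label{lem:limit}
Every sequence of 3-edge-coloured graphs $\kn$ with $n\to\infty$ has a subsequence for which there is a pattern with the following property. Each graph contains pairwise disjoint vertex sets $Q$, $V_x\subset A$ for $x\in\cA$, and $V_y\subset B$ for $y\in\cB$, such that:
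\begin{enumerate}[\rm (a)]
\item $|Q|=o(n)$, and $|V_x|=(w(x)+o(1))n$ for each fixed point $x$.
\item If the fixed points $x\in\cA$ and $y\in\cB$ lie in different components of colour $c$, then $[V_x,V_y]$ has $o(n^2)$ edges of colour $c$.
\item Let $C$ be a fixed non-trivial component of colour $c$, and let $V_C=\bigcup_{x\in C}V_x$. For any $F\subset Q$ with $|F|\le\sqrt n$, any two distinct vertices of $V_C$ are joined by a path of colour $c$ with between $1$ and $3\log n$ inner vertices, all in $Q\sm F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} with $\eps\to0$ so slowly that $k$ and $1/\eps$ are at most $\log n$. Let $m$ be the size of the clusters, and put $d=\eps^{1/4}$. For each colour $c$, let $\Gamma_c$ be the graph on the clusters whose edges are the pairs that are $\eps$-regular with density at least $d$ in colour $c$. All but $o(n^2)$ edges of colour $c$ lie in such pairs.

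In each cluster $U$ choose a set $Q_U$ of $q=\lceil\sqrt\eps\, m\rceil$ vertices, and let $Q$ be the union of these sets. Whenever $U$ is not isolated in $\Gamma_c$, fix a neighbour $U_c$ of $U$ in $\Gamma_c$. Discard the at most $\eps m$ vertices of $U$ that have fewer than $(d-\eps)q$ neighbours of colour $c$ in $Q_{U_c}$. In total we discard $o(n)$ vertices.

Number the connected components of each $\Gamma_c$ by non-increasing order. This gives every cluster a label in $\mathbb N^3$. The distributions of the labels in $A$ and in $B$ are probability measures on the compact countable space $(\mathbb N\cup\{\infty\})^3$. Pass to a subsequence along which both converge weakly. Let $\cA$ and $\cB$ be disjoint copies of the sets of atoms of the two limits, weighted by their masses. Two distinct points share their component of colour $c$ if their $c$-th coordinates are equal and finite.

The \emph{$J$-truncation} of a label replaces all entries greater than $J$ by $\infty$. For fixed $J$, the distributions of the $J$-truncated labels converge in total variation. Let $J\to\infty$ so slowly that their distance from the truncated limits still tends to zero. For a point $x$, let $V_x$ consist of the undiscarded vertices outside $Q$ in those clusters on the side of $x$ whose $J$-truncated label is $x$. For large $J$, the sets of labels with $J$-truncation $x$ decrease to $\{x\}$. This proves (a).

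For (b), consider an edge of $\Gamma_c$ between clusters meeting $V_x$ and $V_y$. It lies in a component of $\Gamma_c$ whose number exceeds $J$. Such components have at most $2k/J$ clusters each, so together they span at most $2n^2/J=o(n^2)$ edges of $\kn$. This proves (b). By (a) and (b), points on opposite sides share a component, so we have indeed defined a pattern.

For (c), let $u,v\in V_C$ lie in the clusters $U,U'$. These belong to the same component of $\Gamma_c$, which has an edge since $C$ is non-trivial. Take a walk $W_1,\dots,W_t$ in $\Gamma_c$ from $U_c$ to $U'_c$ with $2\le t\le3k$. Note that
\[
(d-\eps)q-\sqrt n-3\log n>\eps m .
\]
We work in colour $c$ and start with $u_0=u$. By regularity, for $i=1,\dots,t-2$ we can choose an unused neighbour $u_i\in Q_{W_i}\sm F$ of $u_{i-1}$ that has at least $(d-\eps)q$ neighbours in $Q_{W_{i+1}}$. Regularity also gives an edge between the unused neighbours of $u_{t-2}$ in $Q_{W_{t-1}}\sm F$ and those of $v$ in $Q_{W_t}\sm F$. This completes the path.
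\end{proof}

\section{Covering all vertices}\label{sec:all}

\subsection{Preliminaries}

We need a well-known consequence of the Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}; see, for instance, \cite[Section~2.3]{DP}.

\begin{lemma}\label{lem:ham}
For every $\delta>0$ there are $\eps>0$ and $m_0$ such that the following holds. If an $\eps$-regular bipartite graph has two classes of size $m\ge m_0$ and minimum degree at least $\delta m$, then any two vertices in different classes are the ends of a Hamiltonian path.
\end{lemma}

The next lemma replaces the one-sided covering lemma of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS06}, which costs six cycles per vertex class in~\cite{LSS}. It allows us to use just one path or cycle of each colour. The auxiliary graph in its proof comes from~\cite{EGP}.

\begin{lemma}\label{lem:absorb}
Let $[X,Y]$ be 3-edge-coloured, with $Y\neq\emptyset$. Then there are a set $Y'\subset Y$ with $|Y'|\ge3^{-12}|Y|$, a partition $X=X_1\cup X_2\cup X_3$, and sets $Z_c\subset X_c$ with $|Z_c|=\min\{4,|X_c|\}$, such that the following holds for each colour $c$. Every non-empty set $W$ with $Z_c\subset W\subset X_c$ can be ordered so that, in colour $c$,
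\begin{enumerate}[\rm (a)]
\item the first and the last vertex are adjacent to all of $Y'$, and
\item any two consecutive vertices have at least $|Y'|/18$ common neighbours in $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Y'=Y$ and $Z_1=Z_2=Z_3=\emptyset$. Suppose that there are a colour $c$ with $|Z_c|<4$ and a vertex $x\in X\sm(Z_1\cup Z_2\cup Z_3)$ with at least $|Y'|/3$ neighbours of colour $c$ in $Y'$. Then add $x$ to $Z_c$ and replace $Y'$ by the set of these neighbours. Repeat as long as possible; there are at most twelve steps. Now extend the sets $Z_c$ to a partition of $X$, by putting each remaining vertex into $X_c$ for a most frequent colour $c$ on its edges to $Y'$. Since the process has stopped, $X_c\ne Z_c$ implies $|Z_c|=4$.

Given $W$, join two vertices of $W\sm Z_c$ if they have at least $|Y'|/18$ common neighbours of colour $c$ in $Y'$. By inclusion--exclusion, and as $4/3-6/18=1$, there is an edge among any four vertices. So a partition of this graph into as few paths as possible has at most three paths. List the vertices of $Z_c$ and insert these paths into distinct gaps between them.
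\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a): non-extremal patterns}

Suppose that Theorem~\ref{thm:main}(a) is false, and apply Lemma~\ref{lem:limit} to a sequence of counterexamples with $n\to\infty$. We reach a contradiction by finding six cycles for large $n$. In this subsection we assume that the pattern is not extremal. By Lemma~\ref{lem:key} it has a good set $S$, which saturates some $a\in\cA$ and $b\in\cB$.

Call two points on opposite sides a \emph{safe pair} if every component they share belongs to $S$. Each of $a$ and $b$ forms a safe pair with every opposite point. Consider the sets of points that avoid $a$ and $b$ and contain no safe pair. Each has weight less than $1$, since $S$ has no hole. They form a closed subset of the compact product space $\{0,1\}^{\cA\cup\cB}$, on which $w$ is continuous. So their maximum weight is $1-\eta$ for some $\eta>0$. Clearly $\eta\le\min\{w(a),w(b)\}$.

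\medskip\noindent\emph{Reserving a Hamiltonian subgraph.}
Take subsets of $V_a$ and $V_b$ of size $\lfloor\eta n/2\rfloor$. By Lemma~\ref{lem:limit}(b), the points $a$ and $b$ share a component $C_0\in S$ whose colour has density at least $1/3-o(1)$ between these subsets. Lemma~\ref{lem:reg}, with a small fixed $\eps$, gives an $\eps$-regular pair of linear size and density at least $1/4$ in this colour. Delete equally many vertices from its two classes, so as to remove the at most $\eps$-fraction of vertices of low degree. We obtain sets $A^*\subset V_a$ and $B^*\subset V_b$ of equal size $h=\Omega(n)$, with $h\le\eta n/2$ and with minimum degree at least $h/5$. Lemma~\ref{lem:ham}, with $\delta=1/6$, applies to this pair after any deletion of $o(n)$ vertices that leaves it balanced.

\begin{claim}\label{cla:paths}
There are at most $\log n$ disjoint paths, each with at least two vertices, that avoid $A^*\cup B^*$ and cover all but $o(n)$ of the other vertices. Each of them lies in $V_C$ and has the colour of $C$, for some non-trivial $C\in S$.
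\end{claim}

\begin{proof}
Fix $\lambda>0$ and a finite set $\mathcal F$ of points with $w(\mathcal F)>2-\lambda$. Consider the graph on $\bigcup_{x\in\mathcal F}V_x\sm(A^*\cup B^*)$ that has all edges between $V_x$ and $V_y$ for each safe pair $x,y$. It has at least $2(n-h)-\lambda n$ vertices.

Every independent set $I$ has size at most $n-h$. This is clear if $I\subset A$ or $I\subset B$. Otherwise the set of points $x$ with $V_x\cap I\ne\emptyset$ contains no safe pair and avoids $a$ and $b$, so $|I|\le(1-\eta+o(1))n\le n-h$. By K\H onig's theorem, there is a matching with at least $n-h-\lambda n$ edges.

Grouping its edges by safe pairs, we obtain at most $|\mathcal F|^2$ disjoint balanced graphs $[X,Y]$, where $X\subset V_x$ and $Y\subset V_y$ for a safe pair $x,y$. Put $\lambda'=\lambda/|\mathcal F|^2$. As long as $|X|=|Y|\ge\lambda'n$, Lemma~\ref{lem:limit}(b) shows that the colour of some component shared by $x$ and $y$ has density at least $1/4$ in $[X,Y]$. This component belongs to $S$. By the Erd\H os--Gallai theorem, there is a path of this colour whose order is even and at least $\lambda'n/4$. Remove it and repeat. In this way, a number of paths bounded in terms of $\lambda$ covers all but $4\lambda n$ vertices outside $A^*\cup B^*$. Now let $\lambda\to0$ sufficiently slowly.
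\end{proof}

\noindent\emph{Preparing the leftover vertices.}
Let $X^A\subset A\sm A^*$ and $X^B\subset B\sm B^*$ be the sets of vertices missed by these paths. They have size $o(n)$, and their union contains $Q$. Apply Lemma~\ref{lem:absorb} to $[X^B,A^*]$ and to $[X^A,B^*]$. This yields sets $A'\subset A^*$ and $B'\subset B^*$ of linear size, and classes $X^B_c$ and $X^A_c$. Let $Z$ be the union of the six sets $Z_c$, so that $|Z|\le24$.

We assign \emph{pieces} to the members of $S$ as follows.
\begin{itemize}
\item Each path from Claim~\ref{cla:paths} is assigned to its component $C$. Its two ends are its \emph{terminals}.
\item The pair $[A^*,B^*]$ is assigned to $C_0$, with terminals $a^*\in A^*$ and $b^*\in B^*$.
\item Each non-empty class $X^B_c$ is assigned to the component of colour $c$ containing $a$. If this component is non-trivial, the class receives two terminals in $A'$. The classes $X^A_c$ are treated in the same way, with $b$ and $B'$.
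\end{itemize}
We choose all terminals distinct. The last rule uses only members of $S$, because $S$ saturates $a$ and $b$. A trivial component does not contain both $a$ and $b$, so it receives at most one piece.

\medskip\noindent\emph{Building the cycles.}
For each non-trivial $C\in S$, arrange its pieces cyclically. Their terminals lie in $V_C$. Using Lemma~\ref{lem:limit}(c), join the second terminal of each piece to the first terminal of the next by a path in the colour of $C$, with interior in $Q\sm Z$. These paths can be chosen disjoint, as they have $O(\log^2n)$ vertices in total. Remove their inner vertices from the classes $X^A_c$ and $X^B_c$.

Order what remains of each non-empty class $X^B_c$ as in Lemma~\ref{lem:absorb}. Between any two consecutive vertices, insert an unused common neighbour of colour $c$ from $A'$ that is not a terminal. This is possible since we use only $o(n)$ vertices. We obtain a path of colour $c$ whose ends are joined to all of $A'$ in colour $c$. Extend it to the two terminals of the class. If the class has no terminals, close the path to a cycle, possibly an edge, with one more unused vertex of $A'$. Do the same for the classes $X^A_c$.

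Each member of $S\sm\{C_0\}$ that received a piece now gives one monochromatic cycle of even order, and $C_0$ gives a path from $a^*$ to $b^*$. These are disjoint, and together they cover all vertices outside $A^*\cup B^*$ and $o(n)$ vertices inside. Each has equally many vertices in $A$ and in $B$. Hence the uncovered vertices, together with $a^*$ and $b^*$, form a balanced subgraph of $[A^*,B^*]$. By Lemma~\ref{lem:ham}, it has a Hamiltonian path from $a^*$ to $b^*$ in the colour of $C_0$. This closes the last cycle, and we have a partition into at most $|S|\le6$ monochromatic cycles.

\subsection{Proof of Theorem~\ref{thm:main}(a): extremal patterns}\label{sec:extremal}

Now suppose that the pattern is extremal, say with $\cB=\{y_j:j\in\mathbb Z_3\}$. Identify the colours with $\mathbb Z_3$. A point of $\cA$ is determined by the bijection that sends $j$ to the colour of the component it shares with $y_j$. Let $p_i$ and $q_l$ be the weights of the points $j\mapsto i+j$ and $j\mapsto l-j$, where an absent point has weight $0$. Extremality says that $p_i+q_l=1/3$ for all $i,l$. So all $p_i$ equal some $p$, and all $q_l$ equal $1/3-p$. Replacing $j$ by $-j$ if necessary, we have $p\ge1/6$.

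By Lemma~\ref{lem:limit} there are disjoint sets $A_i,D_l\subset A$ and $B_j\subset B$, where $i,j,l\in\mathbb Z_3$, with
\[
|A_i|=pn+o(n),\qquad |D_l|=(1/3-p)n+o(n),\qquad |B_j|=n/3+o(n),
\]
such that all but $o(n^2)$ edges of $[A_i\cup D_{i-j},B_j]$ have colour $i+j$. After removing $o(n)$ vertices from these sets, we may assume that in each of these nine graphs the edges of the other colours have maximum degree $o(n)$. The $o(n)$ vertices outside the sets $A_i,D_l,B_j$ are \emph{exceptional}.

We regard the pairs $(i,j)$ as the \emph{cells} of a $3\times3$ array, and give the cell in row $i$ and column $j$ the colour $i+j$. A vertex is \emph{attached} to $(i,j)$ if it has at least $n/20$ neighbours of colour $i+j$ in $A_i\cup B_j$. As $p\ge1/6$, every vertex of $A$ is attached to a cell in each column, and every vertex of $B$ is attached to a cell in each row. A non-exceptional vertex is attached to exactly one cell of each colour.

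We shall distribute vertices among some of the cells according to two rules. First, the non-exceptional vertices given to a used cell $(i,j)$ lie in $A_i\cup D_{i-j}\cup B_j$, and include $\Omega(n)$ vertices from each of $A_i$ and $B_j$. Second, an exceptional vertex is given to a cell to which it is attached. The \emph{excess} of a cell is the number of its vertices in $A$ minus the number in $B$. We make two observations.

\begin{enumerate}[(1)]
\item Suppose that a set of used cells is connected under the relation of sharing a row or a column, and that their excesses are $o(n)$ and sum to zero. Then we can make all these excesses zero. Indeed, moving a vertex of $A_i$ within row $i$, or of $B_j$ within column $j$, transfers one unit of excess, and $o(n)$ such moves along a spanning tree suffice.
\item Suppose that all excesses are zero. Permute the distributed vertices within each $A_i$ and each $B_j$ uniformly at random. By Chernoff's bound for the hypergeometric distribution, we may assume that every vertex attached to a used cell has $\Omega(n)$ neighbours of the cell's colour among the vertices given to it. The vertices of each used cell then span a graph of density $1-o(1)$ and linear minimum degree in its colour. So Lemma~\ref{lem:ham} applies, and in particular this graph is Hamiltonian.
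\end{enumerate}

For a cell $e$, let $N(e)$ be the set of the four other cells in its row and column.

\medskip\noindent\emph{Case 1: For some cell $e$, every vertex is attached to a cell outside $N(e)$.}
Shifting indices and colours, we may assume that $e=(0,0)$. We use $e$ and the four cells of $\{1,2\}^2$. Give $A_0\cup D_0\cup B_0$ to $e$, give $D_1$ to $(2,1)$, and give $D_2$ to $(1,2)$. Split each of $A_1$ and $A_2$ evenly between its two cells. We can then split $B_1$ and $B_2$ and distribute the exceptional vertices so that all excesses are $o(n)$.

Let $s$ be the excess of $e$. Remove a monochromatic cycle of order $2|s|$ from $[A_0,B_1]$ if $s\ge0$, and from $[A_1,B_0]$ otherwise. Since $s=o(n)$, it can be found greedily. Now $e$ has excess zero. Apply (1) to the other four cells, and then (2). This partitions the remaining vertices into five monochromatic cycles.

\medskip\noindent\emph{Case 2: For every cell $e$, some vertex $u_e$ is attached only to cells of $N(e)$.}
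Every vertex is attached to at least three cells, while $|N(e)\cap N(e')|\le2$ for $e\ne e'$. So the nine vertices $u_e$ are distinct. No cell of $N(e)$ has the colour of $e$, so $u_e$ is attached to two cells of the same colour. In particular, it is exceptional.

For some colour, say $1$, three of the vertices $u_e$ are each attached to two cells of this colour. A loopless multigraph with three vertices and three edges contains a cycle. So for some $t\in\{2,3\}$ there are distinct cells $e_1,\dots,e_t$ of colour $1$ and distinct exceptional vertices $u_1,\dots,u_t$ such that $u_s$ is attached to $e_s$ and $e_{s+1}$, with indices modulo $t$.

We use the six cells of colours $1$ and $2$, and the cell $(0,0)$. Give each $D_l$ to the cell $(i,j)$ of colour $1$ with $i-j=l$. Split each $A_i$ evenly between its cells of colours $1$ and $2$, and split each $B_j$ between its cells of these colours so that all excesses are $o(n)$. Next, move $\lfloor n/100\rfloor$ vertices of each of $A_0,B_0,A_1,B_1$ out of the cells $(0,1)$ and $(1,0)$, giving those of $A_0\cup B_0$ to $(0,0)$ and the others to $(1,1)$. The seven used cells include a full row and a full column, so all exceptional vertices can be distributed. In doing so, give $u_s$ to $e_s$ if $u_s\in A$, and to $e_{s+1}$ if $u_s\in B$. Apply (1) and (2).

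We can now choose disjoint edges $g_1,\dots,g_t$ of colour $1$, with $u_s\in g_s$, such that $g_s$ joins a vertex of $A$ in $e_s$ to a vertex of $B$ in $e_{s+1}$. By Lemma~\ref{lem:ham}, these edges extend to a single cycle of colour $1$ whose vertices are exactly those given to $e_1,\dots,e_t$. Every other used cell is spanned by one cycle. This gives a partition into $8-t\le6$ monochromatic cycles, and completes the proof of Theorem~\ref{thm:main}(a).

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{sec:lower}

Like the four-colour construction of Liu and Wu~\cite{LiuWu}, our colouring uses classes indexed by ordered pairs of colours. With three colours, the sixth cycle is forced by one special vertex and by the sizes of the classes.

Write $n=2m+21+\sigma$, where $\sigma\in\{0,1\}$ and $m\ge13$. Let $A$ consist of a vertex $u$ and six sets $A_{ij}$, for distinct $i,j\in\{1,2,3\}$, with
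\[
|A_{12}|=|A_{21}|=m,\quad |A_{13}|=|A_{23}|=3,\quad |A_{31}|=7+\sigma,\quad |A_{32}|=7 .
\]
Let $B=B_1\cup B_2\cup B_3$, where
\[
|B_1|=m+4,\qquad |B_2|=m+15+\sigma,\qquad |B_3|=2 .
\]
Join $A_{ij}$ to $B_1$ in colour $i$, to $B_2$ in colour $j$, and to $B_3$ in the remaining colour. Join $u$ to $B_1\cup B_2$ in colour $3$, and give its two edges to $B_3$ the colours $1$ and~$2$.

Every monochromatic cycle meets at most one of $B_1,B_2,B_3$. Indeed, it can pass from one of these sets to another only through $u$, and it would have to do so at least twice. The neighbourhoods of $B_1$ in the three colours have sizes $m+3$, $m+3$ and $15+\sigma$, all less than $|B_1|$. Those of $B_2$ have sizes $m+7+\sigma$, $m+7$ and $7$, all less than $|B_2|$. So neither $B_1$ nor $B_2$ lies on one monochromatic cycle.

Suppose that there is a partition into at most five monochromatic cycles. Then exactly two of them meet $B_1$, two meet $B_2$, and the fifth contains $B_3$. The fifth is a $4$-cycle. It avoids $u$, since the two edges from $u$ to $B_3$ have different colours. Let $i$ be a colour that does not occur on the two cycles meeting $B_1$, and let $j$ be a colour that does not occur on the two cycles meeting $B_2$.

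If $i\ne j$, then only the $4$-cycle can meet $A_{ij}$, but $|A_{ij}|\ge3$. If $i=j=3$, then $u$ is not covered. If $i=j\in\{1,2\}$, then at least $m+7$ vertices of $A$ are joined to $B_2$ in colour $j$, and all of them must lie on the cycles meeting $B_1\cup B_3$. But these cycles contain at most $|B_1|+|B_3|=m+6$ vertices of $A$. This contradiction proves Theorem~\ref{thm:main}(b).

\subsection{A remark on small $n$ and on five cycles}

Our proof gives no explicit value of $n_0$, and we do not know whether six cycles suffice for every $n$. Also, Theorem~\ref{thm:main}(b) shows that the error term $o(n)$ in the five-cycle theorem of~\cite{LSS} cannot be removed, but it leaves open whether this term can be replaced by a constant.

\end{document}
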